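\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A Short Proof of Convergence for Random Polynomials in Several Complex Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_n=\sum_j a_{nj}p_{nj}$ be a random combination of basis polynomials of degree at most $n$ in $\C^d$. Bayraktar, Bloom and Levenberg gave conditions under which $\frac1n\log|H_n|$ tends in $L^1_{loc}(\C^d)$, in probability or almost surely, to the (weighted) extremal function of a compact set. We measure $H_n$ by its supremum norms on finitely many cubes and derive their theorems from two elementary facts, the submean inequality and symmetrization. No compactness theorem for subharmonic functions, diagonal argument or Kolmogorov--Rogozin inequality is needed, and the almost sure theorem is obtained under a weaker hypothesis on the bases. Its logarithmic moment condition, of order $d$, suffices for coefficients taken from one sequence. For an array with independent rows we show that the correct order is $d+1$.
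\end{abstract}

\section{Introduction}

Let $\mathcal P_n$ be the space of polynomials on $\C^d$ of degree at most $n$, and let $m_n=\binom{n+d}{d}$ be its dimension. Given a basis $p_{n1},\dots,p_{nm_n}$ of each $\mathcal P_n$, put
\begin{equation}\label{H}
H_n(z):=\sum_{j=1}^{m_n}a_{nj}p_{nj}(z),\qquad B_n(z):=\sum_{j=1}^{m_n}|p_{nj}(z)|^2 .
\end{equation}
Each row $a_{n1},\dots,a_{nm_n}$ consists of independent copies of a fixed complex random variable $a$ which is not almost surely constant. Nothing is assumed about the joint law of different rows. Thus they may be independent, or they may be the initial segments $a_{nj}=a_j$ of one sequence. The problem is to show that if $\frac1{2n}\log B_n$ approximates an extremal plurisubharmonic (psh) function $V$, then so does $\frac1n\log|H_n|$. Applying $dd^c$ then gives the limiting distribution of the zeros of $H_n$.

For the Kac polynomials $\sum_{j\le n}a_jz^j$, Ibragimov and Zaporozhets \cite{IZ} proved that the zeros equidistribute on the unit circle almost surely exactly when $\E\log(1+|a|)<\infty$. Kabluchko and Zaporozhets \cite{KZ} treated other circularly symmetric ensembles, and Dauvergne \cite{DD} found the sharp conditions for asymptotically minimal bases in $\C$. In several variables, following Shiffman and Zelditch \cite{SZ}, orthonormal bases were studied with Gaussian coefficients in \cite{BS} and with more general coefficients in \cite{Ba,BL,BD}. Bayraktar, Bloom and Levenberg \cite{BBL} replaced orthonormality by a hypothesis on $B_n$. Their main results are Theorems 3.1, 3.2 and 3.6 of \cite{BBL}, on convergence in probability, and Theorems 4.1 and 4.2, on almost sure convergence.

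The proofs in \cite{BBL} follow the method of Bloom and Dauvergne \cite{BD}. One proves convergence at a countable dense set of points and passes to $L^1_{loc}$ through the compactness and upper envelope theorems for subharmonic functions. Convergence in probability is reduced to almost sure convergence by repeated diagonal extraction, and coefficients with atoms are handled by the Kolmogorov--Rogozin inequality. The later papers \cite{BDL}, which allows atoms for weighted orthonormal polynomials, and \cite{BB}, on sparse polynomials, also rest on compactness, subsequences and that inequality.

We replace the values of $H_n$ at points by its supremum norms on cubes. The submean inequality shows that finitely many of these norms control the $L^1$ distance from $\frac1n\log|H_n|$ to $V$, so both modes of convergence follow from one union bound. Each term of that bound is either a tail probability of the coefficients or is estimated by comparing a few coefficients with independent copies. The weighted and unweighted cases are treated together.

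Several ingredients have earlier sources. The coefficient bounds, and the use of the largest basis element for the lower bound, are as in \cite{BD,BBL}. Lemma \ref{cubes} is a finite form of \cite[Theorem 2.4]{BD}; qualitative statements of this kind are usually deduced from compactness and Hartogs' lemma, as in \cite{SZ}. Symmetrization is classical \cite[V.5]{Fe}. In case (b) of Theorem \ref{prob}, the distinction between zero and positive growth rate and the use of the largest terms of lower degrees come from \cite[Theorem 5.2]{BD}. Terms of widely separated sizes were used for anticoncentration by Tao and Vu \cite{TV}.

Section 2 contains the reduction to finitely many cubes. Section 3 proves the three theorems of \cite{BBL} on convergence in probability, and Section 4 treats the two almost sure theorems. The latter need one correction. With the stated moment of order $d$ they hold when $a_{nj}=a_j$, but they are false for independent rows. For arbitrary arrays we prove them with a moment of order $d+1$, and we show that this condition cannot be weakened.

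\section{Deterministic results}

Let $K\subset\C^d$ be compact, let $Q:K\to\R$ be continuous, and let
$$V(z)=V_{K,Q}(z):=\sup\{u(z): u \hbox{ psh on } \C^d,\ u\le\log^+|\cdot|+O(1),\ u\le Q \hbox{ on } K\}.$$
We assume throughout that $V$ is finite and continuous. This covers both settings of \cite{BBL}: for $Q=0$ it is the definition of a regular set, and it holds for every continuous $Q$ when $K$ is locally regular (see \cite{NQD}). Writing $\|\cdot\|_S$ for the supremum norm on a set $S$, we make two standing assumptions on the bases.
\begin{itemize}
\item[(A)] $\|p_{nj}e^{-nQ}\|_K\le1$ for all $n$ and $j$.
\item[(B)] Every infinite set $Y\subset\N$ has an infinite subset along which $\frac1{2n}\log B_n\to V$ pointwise on some dense subset of $\C^d$.
\end{itemize}
These are the hypotheses of \cite[Section 3]{BBL}. Section 4 of that paper assumes more, namely convergence of the full sequence on a dense set. By (A), the function $\frac1n\log|p_{nj}|$ competes in the definition of $V$, so
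\begin{equation}\label{BW}
|p_{nj}|\le e^{nV}\quad\hbox{on }\C^d.
\end{equation}

A {\it cube} is a closed cube of positive side length in $\R^{2d}=\C^d$. Lebesgue measure is denoted by $|\cdot|$, and for a cube $D$ we put $v_D:=\max_DV$.

\begin{lemma}\label{largest}
For every cube $D$, we have $\frac1n\log\max_j\|p_{nj}\|_D\to v_D$.
\end{lemma}

\begin{proof}
By (\ref{BW}), no term of the sequence exceeds $v_D$. Suppose that for some $\delta>0$ infinitely many terms are at most $v_D-\delta$. For those $n$ we have $\frac1{2n}\log B_n\le v_D-\delta+\frac1{2n}\log m_n$ on $D$. By (B), $V\le v_D-\delta$ on a dense subset of $D$, which contradicts the continuity of $V$.
\end{proof}

\begin{lemma}\label{cubes}
Given a cube $E$ and $\epsilon>0$, there is a finite family $\mathcal D$ of cubes with the following property. If $u$ is subharmonic on $\C^d$ and
$$u\le V+\epsilon\ \hbox{ on }\C^d,\qquad \max_Du\ge v_D-\epsilon\ \hbox{ for all }D\in\mathcal D,$$
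then $\int_E|u-V|\le C_d\,\epsilon|E|$, where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be a subdivision of $E$ into congruent cubes, of diameter $r$ so small that $V(z)\le V(w)+\epsilon$ whenever $w\in E$ and $|z-w|\le r$. Given $D\in\mathcal D$, choose $w\in D$ with $u(w)=\max_Du$. The closed ball $B$ with center $w$ and radius $r$ contains $D$, and $c_d:=|B|/|D|$ depends only on $d$. On $B$ we have $u-V\le\epsilon$ and $V\le v_D+\epsilon\le u(w)+2\epsilon$, so
$$|u-V|\le 2\epsilon+V-u\le4\epsilon+u(w)-u .$$
The submean inequality says that $\int_B(u(w)-u)\le0$. Hence $\int_D|u-V|\le4\epsilon|B|=4c_d\,\epsilon|D|$, and we sum over $D$.
\end{proof}

We apply this to $u_n:=\frac1n\log|H_n|$. Consider the events that a coefficient is too large and that $H_n$ is too small on $D$:
$$A_n(\epsilon):=\Big\{\max_j|a_{nj}|>e^{\epsilon n/2}\Big\},\qquad
S_n(D,\epsilon):=\Big\{\|H_n\|_D<e^{n(v_D-\epsilon)}\Big\}.$$
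Let $n$ be so large that $m_n\le e^{\epsilon n/2}$. Outside $A_n(\epsilon)$, (\ref{BW}) gives $u_n\le V+\epsilon$ on $\C^d$. Therefore
\begin{equation}\label{key}
\Big\{\int_E|u_n-V|>C_d\,\epsilon|E|\Big\}\ \subset\ A_n(\epsilon)\cup\bigcup_{D\in\mathcal D}S_n(D,\epsilon),
\end{equation}
where the finite family $\mathcal D$ is deterministic and does not depend on $n$. (If $H_n\equiv0$, the integral is $+\infty$ and every $S_n(D,\epsilon)$ occurs.)

\section{Convergence in probability}

Convergence in probability of $u_n$ to $V$ in $L^1_{loc}(\C^d)$ means that $\int_E|u_n-V|\to0$ in probability for every cube $E$. Let
$$\mathcal Q(r):=\sup_{z\in\C}\PP(|a-z|<r)$$
be the concentration function of $a$. Case (a) of the next theorem contains Theorems 3.1 and 3.2 of \cite{BBL}, and case (b) contains Theorem 3.6.

\begin{theorem}\label{prob}
Assume {\rm (A)}, {\rm (B)} and $\PP(|a|>e^t)=o(t^{-d})$ as $t\to\infty$. Suppose that either
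\begin{itemize}
\item[\rm (a)] $\mathcal Q(r)\to0$ as $r\to0$, or
\item[\rm (b)] the polynomials $p_{nj}=p_j$ do not depend on $n$.
\end{itemize}
Then $\frac1n\log|H_n|\to V$ in $L^1_{loc}(\C^d)$ in probability.
\end{theorem}

Let $a'$ be an independent copy of $a$, and let $b_1,b_2,\dots$ be independent copies of $a-a'$. All our lower bounds for $H_n$ come from the following inequality.

\begin{lemma}\label{sym}
Let $f_1,\dots,f_k$ be distinct members of the basis $\{p_{nj}\}_j$ of $\mathcal P_n$. For every cube $D$ and every $t>0$,
$$\PP(\|H_n\|_D<t)^2\le\PP(\|b_1f_1+\dots+b_kf_k\|_D<2t).$$
\end{lemma}

\begin{proof}
Write $H_n=F+G$, where $F$ is the sum of the $k$ terms of (\ref{H}) that involve $f_1,\dots,f_k$. Let $F'$ be an independent copy of $F$, so that $F-F'$ has the law of $\sum b_if_i$. For a fixed polynomial $g$,
$$\PP(\|F+g\|_D<t)^2=\PP(\|F+g\|_D<t,\ \|F'+g\|_D<t)\le\PP(\|F-F'\|_D<2t).$$
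Since $G$ is independent of $F$, it remains to take square roots and integrate in $g$ against the law of $G$.
\end{proof}

Fix $D$ and $\epsilon$, and let $q_n$ be a member of $\{p_{nj}\}_j$ of largest norm on $D$. By Lemma \ref{largest}, $2e^{n(v_D-\epsilon)}\le e^{-\epsilon n/2}\|q_n\|_D$ for large $n$. For such $n$, Lemma \ref{sym} with $k=1$ gives
\begin{equation}\label{one}
\PP(S_n(D,\epsilon))^2\le\PP(|a-a'|<e^{-\epsilon n/2})\le\mathcal Q(e^{-\epsilon n/2}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{prob}]
Since $m_n=O(n^d)$, we have $\PP(A_n(\epsilon))\le m_n\PP(|a|>e^{\epsilon n/2})\to0$. By (\ref{key}), it suffices to show that $\PP(S_n(D,\epsilon))\to0$ for each $D$ and $\epsilon$. In case (a) this follows from (\ref{one}).

In case (b), write $v=v_D$. We have $v\ge0$ because $\|q_n\|_D\ge\|p_1\|_D>0$. Fix $k$. For large $n$ we choose distinct $f_{n1},\dots,f_{nk}$ among $p_1,\dots,p_{m_n}$ such that
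\begin{equation}\label{indep}
\lim_{n\to\infty}\frac1n\log\|c_1f_{n1}+\dots+c_kf_{nk}\|_D>v-\epsilon\quad\hbox{for each }c\in\C^k\setminus\{0\}.
\end{equation}
If $v=0$, take $f_{ni}=p_i$. The sum is then a fixed nonzero polynomial, so the limit is $0$. If $v>0$, fix $0<t_1<\dots<t_k<1$ with $t_1v>v-\epsilon$ and take $f_{ni}=q_{\lfloor t_in\rfloor}$. By Lemma \ref{largest}, $\frac1n\log\|f_{ni}\|_D\to t_iv$. These rates increase strictly with $i$, so the $f_{ni}$ are eventually distinct. If $c_l$ is the last nonzero entry of $c$, then the term $c_lf_{nl}$ dominates and the limit is $t_lv$. This proves (\ref{indep}).

Apply (\ref{indep}) to each nonzero value of $(b_1,\dots,b_k)$. Lemma \ref{sym} and bounded convergence give
$$\PP(S_n(D,\epsilon))^2\le\PP\Big(\Big\|\sum_{i=1}^kb_if_{ni}\Big\|_D<2e^{n(v-\epsilon)}\Big)\longrightarrow\PP(b_1=\dots=b_k=0).$$
The limit equals $\PP(a=a')^k$, and $\PP(a=a')<1$ because $a$ is not almost surely constant. Since $k$ is arbitrary, $\PP(S_n(D,\epsilon))\to0$.
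\end{proof}

\section{Almost sure convergence}

Almost sure convergence, unlike convergence in probability, depends on the joint law of the rows. That law enters our proof only through the condition
\begin{equation}\label{growth}
\max_{j\le m_n}\log^+|a_{nj}|=o(n)\quad\hbox{almost surely}.
\end{equation}
This is also the only purpose of the moment hypothesis in \cite[Theorems 4.1 and 4.2]{BBL}.

\begin{theorem}\label{as}
Assume {\rm (A)}, {\rm (B)}, and that $\mathcal Q(r)\le r^\gamma$ for some $\gamma>0$ and all small $r>0$. Suppose that either
\begin{itemize}
\item[\rm (a)] the coefficients $a_{nj}=a_j$ do not depend on $n$, and $\E[(\log(1+|a|))^d]<\infty$, or
\item[\rm (b)] $\E[(\log(1+|a|))^{d+1}]<\infty$,
\end{itemize}
or, more generally, that {\rm (\ref{growth})} holds. Then, almost surely, $\frac1n\log|H_n|\to V$ in $L^1_{loc}(\C^d)$ and $\frac1n dd^c\log|H_n|\to dd^cV$ as currents.
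\end{theorem}

\begin{proof}
We first check that (a) and (b) each imply (\ref{growth}). Let $\xi_1,\xi_2,\dots$ be copies of $a$, not necessarily independent, and suppose that $\E[(\log^+|a|)^s]<\infty$. For every $\delta>0$,
$$\sum_{i\ge1}\PP\big((\log^+|\xi_i|)^s>\delta i\big)\le\delta^{-1}\E[(\log^+|a|)^s]<\infty .$$
By the Borel--Cantelli lemma, $\max_{i\le N}\log^+|\xi_i|=o(N^{1/s})$ almost surely. In case (a), take $\xi_i=a_i$, $s=d$ and $N=m_n=O(n^d)$. In case (b), list the array row after row, and take $s=d+1$ and $N=m_1+\dots+m_n=O(n^{d+1})$.

Now assume (\ref{growth}), and fix $E$ and $\epsilon$. Almost surely, $A_n(\epsilon)$ occurs for only finitely many $n$. The same holds for each $S_n(D,\epsilon)$ by Borel--Cantelli, since (\ref{one}) gives $\PP(S_n(D,\epsilon))\le e^{-\gamma\epsilon n/4}$ for large $n$. By (\ref{key}),
$$\limsup_{n\to\infty}\int_E|u_n-V|\le C_d\,\epsilon|E|\quad\hbox{almost surely}.$$
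Taking $E=[-k,k]^{2d}$ and $\epsilon=1/l$ for all positive integers $k,l$ proves the first assertion. The second follows because $dd^c$ is continuous from $L^1_{loc}$ to currents.
\end{proof}

For independent rows the moment condition in (b) cannot be weakened.

\begin{proposition}\label{sharp}
Let $K$ be the closed unit polydisc, let $Q=0$, and let $\{p_{nj}\}_j$ be the monomials of degree at most $n$. Then {\rm (A)} holds and $\frac1{2n}\log B_n\to V$ uniformly. If all the $a_{nj}$ are independent and $\E[(\log(1+|a|))^{d+1}]=\infty$, then almost surely $\frac1n\log|H_n|$ does not converge in $L^1_{loc}(\C^d)$.
\end{proposition}

\begin{proof}
Here $V(z)=\max_i\log^+|z_i|$, $\|p_{nj}\|_K=1$ and $e^{2nV}\le B_n\le m_ne^{2nV}$, which gives the first assertion. Since $m_n\ge n^d/d!$, the infinite moment implies $\sum_nm_n\PP(|a|>e^{Mn})=\infty$ for every $M>0$. By the second Borel--Cantelli lemma, $\limsup_n\frac1n\log\max_j|a_{nj}|=\infty$ almost surely. On the other hand, Cauchy's estimates and the submean inequality give
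$$\frac1n\log\max_j|a_{nj}|\le\max_Ku_n\le C\int_E|u_n|,$$
where $E$ is a cube containing all unit balls centered in $K$, and $1/C$ is the volume of a unit ball.
\end{proof}

We close by comparing Theorem \ref{as} with \cite{BBL}.

\begin{enumerate}
\item Theorems 4.1 and 4.2 of \cite{BBL} are stated for i.i.d.\ arrays, with $a_{nj}=a_j$ allowed, under a moment of order $d$. The coefficient bound in their proof (Lemma 4.3 there) concerns a single sequence, which is our case (a). For independent rows, take $a=e^X$ with $\PP(X>t)=t^{-d-1}$ for $t\ge1$. The logarithmic moment of order $d$ is finite, and $\mathcal Q(r)=O(r)$ because $a$ has a bounded density on $\R$. Thus the stated hypotheses hold, while the conclusion fails by Proposition \ref{sharp}.

\item The normalized $Z$-asymptotically Chebyshev bases of \cite{BBL}, which include the Chebyshev and Fekete polynomials of a regular compact set, satisfy (A) and (B) by \cite[Proposition 2.3]{BBL}. Theorem \ref{as} therefore applies to all of them, without the assumption on the full sequence $\frac1{2n}\log B_n$ made in the first closing remark of that paper. G\"uny\"uz \cite{Gu} obtained almost sure convergence of the zero currents for these bases by a variance estimate, assuming logarithmic moment bounds for linear forms in the coefficients.

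\item It is conjectured in \cite{BBL} that the hypothesis on $\mathcal Q$ can be dropped from the almost sure theorem when $a_{nj}=a_j$ and $p_{nj}=p_j$. Our proof of Theorem \ref{prob}(b) gives no rate of decay for $\PP(S_n(D,\epsilon))$, so it does not address this conjecture.
\end{enumerate}

\end{document}
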